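\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathsf A}
\newcommand{\E}{\mathsf E}
\newcommand{\ee}{\mathbf e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Op}{Op}

\title[Half-line Hardy--Szeg\H{o} counts]
{Half-Line Hardy--Szeg\H{o} Counts:\\ Strong Asymptotics by Wave Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ai, Fang and Hou expanded the logarithmic moment generating function of the number of Hardy--Szeg\H{o} zeros in $[0,L]\times[1,\infty)$ up to an error $o(1)$.
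We give a short proof of their theorem, on the whole strip $|\operatorname{Im}\theta|<\pi$ and with both parts of the constant term.
The expansion follows from two resolvent estimates on single wave packets and dominated convergence.
The Fisher--Hartwig constant is then computed from outer functions.
No asymptotic theorem for Toeplitz or Wiener--Hopf determinants is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

The zeros of a power series with independent standard complex Gaussian coefficients form a conformally invariant determinantal process~\cite{PV}.
Carried to the upper half-plane, these Hardy--Szeg\H{o} zeros are stationary in the horizontal direction.
A half-strip of width $L$ above height one contains $L/(4\pi)$ of them on average.

Ai, Fang and Hou~\cite{AFH} showed that the logarithmic moment generating function of this count consists of a term of order $L$, the term $\theta^2\log L/(2\pi^2)$, and a holomorphic constant.
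They obtain half of the logarithm from Fisher--Hartwig theory for a Wiener--Hopf operator.
The other half comes from a trace-norm comparison between that operator and the true one.

We treat the true operator directly, by testing it on wave packets.
A packet far from the sides of the window barely notices them.
A packet near one side sees an operator that the Mellin transform diagonalizes.
Both statements concern single vectors, and together they prove the expansion.
The argument also covers the Wiener--Hopf operator, and this identifies the two parts of the constant.

\subsection{The model and its Wiener--Hopf companion}

The zero set $Z$ is the determinantal process on the upper half-plane with kernel $-\pi^{-1}(z-\overline w)^{-2}$ with respect to area.
Put
\[
N(L)=\#\bigl(Z\cap([0,L]\times[1,\infty))\bigr),\qquad
S_\pi=\{\theta\in\C:|\operatorname{Im}\theta|<\pi\}.
\]
Throughout, $q=e^\theta-1$, $\beta=\theta/(2\pi\ii)$, and $\Log$ is the principal logarithm.
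Other logarithms on $S_\pi$ are the holomorphic branches that vanish at $\theta=0$.
Set
\[
\rho(\xi)=e^{-2\xi}\one_{\xi>0},\qquad
\ell=\Log(1+q\rho),\qquad
\Lambda_\infty(\theta)=\frac1{2\pi}\int_\R\ell\,d\xi
=-\frac{\operatorname{Li}_2(1-e^\theta)}{4\pi}.
\]

We work on $\mathcal H=L^2((0,\infty),du)$, where functions of $u$ also denote multiplication operators.
For $\nu\in\{1,2\}$ and a bounded interval $I$, let $\A^{(\nu)}_I$ have kernel
\begin{equation}\label{eq:kernel}
\frac{\kappa_\nu(u,v)}{2\pi}\int_Ie^{\ii(u-v)x}\,dx,
\qquad \kappa_1=1,\qquad \kappa_2(u,v)=\frac{2\sqrt{uv}}{u+v}.
\end{equation}
For unbounded $I$ take the strong limit.
For $r\ge0$ put $M_r=e^{-ru}$ and $\E^{(\nu)}_{r,I}=M_r\A^{(\nu)}_IM_r$.
The count $N(L)$ is governed by $\E^{(2)}_{1,[0,L]}$, and $\E^{(1)}_{1,[0,L]}$ is its Wiener--Hopf companion.

\subsection{Half-line asymptotics}

We first recall the two constants of~\cite{AFH}.
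With $\widehat b(x)=(2\pi)^{-1}\int_\R b(\xi)e^{-\ii x\xi}\,d\xi$, the canonical constant is
\begin{equation}\label{eq:AFH}
A_{\rm FH}(\theta)
=\int_0^\infty\Bigl[x\,\widehat\ell(x)\widehat\ell(-x)+\frac{\beta^2}x\one_{x>1}\Bigr]dx
+\log\bigl[G(1+\beta)G(1-\beta)\bigr]+\gamma_{\rm E}\beta^2,
\end{equation}
where $G$ is the Barnes function and $\gamma_{\rm E}$ is Euler's constant.

For the endpoint constant, fix a real $\chi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\chi^2\,du/u=1$.
(In~\cite{AFH} one divides by this integral, which is equivalent.)
Define
\begin{gather*}
f_\theta(y)=\Log(1+qy)-\theta y,\qquad
\cc(f)=\frac1{2\pi^2}\int_0^1\frac{f(y)}{y(1-y)}\,dy,\\
\mathcal J_{r,I}[f]=\Tr\Bigl(\chi\bigl[f(\E^{(2)}_{r,I})-f(\E^{(1)}_{r,I})\bigr]\chi\Bigr),
\qquad
\mathcal P_r[f]=\mathcal J_{r,[0,\infty)}[f]+\mathcal J_{r,(-\infty,0]}[f],
\end{gather*}
and
\begin{equation}\label{eq:Phi}
\Phi_\infty(\theta)
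=\int_0^\infty\bigl(\mathcal J_{0,[0,t]}[f_\theta]-\cc(f_\theta)\one_{t>1}\bigr)\frac{dt}t
+\int_0^\infty\bigl(\mathcal P_r[f_\theta]-\cc(f_\theta)\one_{r<1}\bigr)\frac{dr}r .
\end{equation}
The result to be proved is Theorem~1.3 of~\cite{AFH}.

\begin{theorem}[Strong half-line asymptotics]\label{thm:main}
There is exactly one holomorphic function $A_\infty$ on $S_\pi$ for which
\begin{equation}\label{eq:main}
\log\mathbb E\,e^{\theta N(L)}
=L\Lambda_\infty(\theta)+\frac{\theta^2}{2\pi^2}\log L+A_\infty(\theta)+o(1),
\qquad L\to\infty,
\end{equation}
locally uniformly on $S_\pi$.
The traces in \eqref{eq:Phi} are traces of trace-class operators, and the integrals in \eqref{eq:AFH} and \eqref{eq:Phi} converge absolutely.
Both $A_{\rm FH}$ and $\Phi_\infty$ are holomorphic on $S_\pi$, and $A_\infty=A_{\rm FH}+\Phi_\infty$.
\end{theorem}

We deduce it from one trace formula, valid for each model separately.

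\begin{theorem}[Trace asymptotics]\label{thm:trace}
Let $\nu\in\{1,2\}$ and let $\Gamma$ be a simple closed contour surrounding $[0,1]$.
Let $f$ be holomorphic on and inside $\Gamma$, with $f(0)=f(1)=0$.
Then
\begin{equation}\label{eq:trace}
\Tr f\bigl(\E^{(\nu)}_{1,[0,L]}\bigr)-\frac L{2\pi}\int_0^\infty f(e^{-2u})\,du-\nu\,\cc(f)\log L
\end{equation}
has modulus at most $C_\Gamma\max_\Gamma|f|$ for $L\ge1$, and it has a limit $\mathcal B_\nu(f)$ as $L\to\infty$.
\end{theorem}

We shall find that $A_\infty(\theta)=\mathcal B_2(f_\theta)$ and $A_{\rm FH}(\theta)=\mathcal B_1(f_\theta)$.

\subsection{Earlier work and mathematical context}

The closest work is~\cite{AFH}, which builds on the bounded-height analysis in~\cite{AFH0}.
Its Section~3 deforms the pure-jump asymptotics of Basor and Widom~\cite{BW04} and evaluates the result by a Borodin--Okounkov identity.
Its Sections~4 and~5 use dyadic trace-norm bounds, a Combes--Thomas estimate, growing frequency truncations, and a trace-norm decoupling of the two edges.
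None of these steps is needed here.

We do take several ideas from~\cite{AFH,AFH0}: the Fourier--Laplace reduction, the two weighted models, their one-edge Mellin symbols, and the integral over scales with its division into two ranges.
Everything used from these papers is proved below.
The paper~\cite{AFH} also gives a power remainder for the difference of the two models.
That refinement is not part of Theorem~\ref{thm:main}, and we do not reprove it.

Reduction to a one-edge operator that can be diagonalized goes back to Landau and Widom~\cite{LW}.
Our packets, taken over all scales, form a continuous wavelet family~\cite{GM}.
Related uses of coherent states and packets appear in the Szeg\H{o} theorem of Oldfield~\cite{Old} and the eigenvalue bounds of Hughes, Israel and Mayeli~\cite{HIM}.
The formula for the inverse of a Toeplitz operator in Lemma~\ref{lem:outer} is classical; see Rosenblum~\cite{Ros} and Sobolev and Yafaev~\cite{SY}.
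Wiener--Hopf determinants with jumps were treated in~\cite{BW83,BSW}, so for the canonical constant we offer only a different derivation.

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} reduces the count to a trace and collects elementary facts about packets.
Section~\ref{sec:profile} proves the two resolvent estimates and integrates them over scales.
This gives Theorem~\ref{thm:trace} and the expansion \eqref{eq:main}.
Section~\ref{sec:constant} serves only to match the constant with \eqref{eq:AFH} and \eqref{eq:Phi}.

\section{Fredholm reduction and wave packets}\label{sec:prelim}

The two models are handled together, and we drop the index $\nu$ when possible.
Inner products are linear in the first variable.

\subsection{Fourier--Laplace representation}

For $\nu=1$ let $H=\C$ and $\ee_u=1$.
For $\nu=2$ let $H=L^2(0,\infty)$ and $\ee_u(y)=\sqrt{2u}\,e^{-uy}$.
In both cases $\ip{\ee_u}{\ee_v}=\kappa_\nu(u,v)$, $\|\ee_u\|=1$ and $\|\partial_u\ee_u\|\le1/(2u)$.
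By Plancherel's theorem,
\[
(V\varphi)(x)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-\ii ux}\varphi(u)\,\ee_u\,du
\]
is an isometry from $\mathcal H$ into $L^2(\R;H)$, and $\A_I=V^*\one_IV$.
We use this formula for every Borel set $I$.
Thus $\A_I$ is additive in $I$, and $0\le\A_I\le\A_\R=1$.
For real $\phi\in L^2\cap L^\infty$,
\begin{equation}\label{eq:mass}
\Tr(\phi\A_{[0,t]}\phi)=\|\one_{[0,t]}V\phi\|_\HS^2=\frac t{2\pi}\int_0^\infty\phi^2\,du .
\end{equation}
With $U_x=e^{\ii xu}$ and $(\mathcal U_\lambda\varphi)(u)=\lambda^{1/2}\varphi(\lambda u)$, the kernel \eqref{eq:kernel} gives
\begin{equation}\label{eq:sym}
U_x\E_{r,I}U_x^*=\E_{r,I+x},\qquad
\overline{\E_{r,I}\overline\varphi}=\E_{r,-I}\varphi,\qquad
\mathcal U_\lambda\E_{r,I}\mathcal U_\lambda^*=\E_{\lambda r,\lambda I}.
\end{equation}

\begin{lemma}\label{lem:reduction}
For $\theta\in S_\pi$, we have
$\log\mathbb E\,e^{\theta N(L)}=\theta L/(4\pi)+\Tr f_\theta\bigl(\E^{(2)}_{1,[0,L]}\bigr)$.
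\end{lemma}

\begin{proof}
For $z=x+\ii y$ put
$(\mathsf J\varphi)(z)=(V\varphi)(-x)(y)=\pi^{-1/2}\int_0^\infty\sqrt u\,e^{\ii uz}\varphi(u)\,du$.
Then $\mathsf J\mathsf J^*$ has kernel $-\pi^{-1}(z-\overline w)^{-2}$.
By stationarity we may use the window $\Omega=[-L,0]\times[1,\infty)$.
Since $\mathsf J\varphi(z+\ii)=\mathsf JM_1\varphi(z)$, we have $\mathsf J^*\one_\Omega\mathsf J=\E^{(2)}_{1,[0,L]}$.
This operator has trace $L/(4\pi)$ by \eqref{eq:mass}.
Its nonzero eigenvalues $\lambda_j$ are those of $\one_\Omega\mathsf J\mathsf J^*\one_\Omega$.

A determinantal process whose kernel is a positive trace-class contraction has a total count distributed as a sum of independent Bernoulli variables, with the eigenvalues as parameters~\cite[Theorem~7]{HKPV}.
Hence $\mathbb E\,e^{\theta N(L)}=\prod_j(1+q\lambda_j)$.
For $\theta\in S_\pi$ the segment from $1$ to $e^\theta$ misses $(-\infty,0]$, so the normalized logarithm is $\sum_j\Log(1+q\lambda_j)$.
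\end{proof}

\subsection{Packets and the one-edge operator}

The packet centered at $x\in\R$ is the vector $\chi_x=U_x\chi$.

\begin{lemma}\label{lem:packets}
Let $X$ be bounded on $\mathcal H$ and let $\phi\in L^2\cap L^\infty$ be real.
The Hilbert--Schmidt norm of the operator $X\phi$ is given by
\[
\|X\phi\|_\HS^2=\frac1{2\pi}\int_\R\|XU_x\phi\|^2\,dx .
\]
If $\chi X\chi$ is trace class, then
$\Tr(\chi X\chi)=(2\pi)^{-1}\int_\R\ip{X\chi_x}{\chi_x}\,dx$.
\end{lemma}

\begin{proof}
Plancherel's theorem gives
$(2\pi)^{-1}\int\ip a{U_x\phi}\ip{U_x\phi}b\,dx=\ip{\phi a}{\phi b}$.
For the first formula, sum this over $a=b=X^*e_j$, where $(e_j)$ is an orthonormal basis.
For the second, take $\phi=\one_{\operatorname{supp}\chi}$ and sum over a singular-value expansion of $\chi X\chi$.
\end{proof}

Smoothness in $u$ gives decay in $x$, in the following form.

\begin{lemma}\label{lem:tail}
Let $0<s\le1$, $t>0$ and $I\subset\{|x|\ge t\}$.
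For $\varphi\in\mathcal H\cap C^1(0,\infty)$,
\[
\|\A_I^{1/2}\varphi\|\le3t^{-s}\bigl(\|u^{-s}\varphi\|+\|u^{1-s}\varphi'\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $K$ be the sum in parentheses, assumed finite, and let $\eta=\min(1,tu)$.
Then $\|(1-\eta)\varphi\|\le t^{-s}K$.
Since $\eta\le(tu)^{1-s}$ and $0\le\eta'\le t^{1-s}u^{-s}$, the $H$-valued function $\eta\varphi\ee_u$ has a derivative of $L^2$ norm at most $\frac32t^{1-s}K$.
Its limit at $0$ is zero because $\eta\varphi/u\in L^2$.
Plancherel's theorem therefore gives $\|xV(\eta\varphi)\|\le\frac32t^{1-s}K$, so $\|\one_IV(\eta\varphi)\|\le\frac32t^{-s}K$.
Add the two bounds.
\end{proof}

The Mellin transform $\mathcal M\varphi(\alpha)=(2\pi)^{-1/2}\int_0^\infty u^{-1/2-\ii\alpha}\varphi(u)\,du$ is unitary from $\mathcal H$ onto $L^2(\R)$.
Write $\Op(b)=\mathcal M^*b\mathcal M$.

\begin{lemma}\label{lem:mellin}
Let $\varphi\in C_c^\infty(0,\infty)$.
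\begin{enumerate}
\item[(a)] $\A^{(\nu)}_{[0,\infty)}=\Op(m_\nu)$, where $m_\nu(\alpha)=\frac12\bigl(1+\tanh(\pi\alpha/\nu)\bigr)$.
\item[(b)] If $b\in L^1\cap L^\infty$, then the operator $\Op(|b|^{1/2})\varphi$ is Hilbert--Schmidt.
Also $\chi\Op(b)\chi$ is trace class, with trace $(2\pi)^{-1}\int b\,d\alpha$.
\item[(c)] If $b$ is bounded and holomorphic near the strip $|\operatorname{Im}\alpha|\le s$, then the function $\psi=\Op(b)\varphi$ is smooth and
\[
\|u^{\pm s}\psi\|\le\|b\|_\infty\|u^{\pm s}\varphi\|,\qquad
\|u^{1-s}\psi'\|\le\|b\|_\infty\|u^{1-s}\varphi'\|,
\]
with the supremum taken over the strip.
\end{enumerate}
\end{lemma}

\begin{proof}
The unitary map $\varphi\mapsto e^{\sigma/2}\varphi(e^\sigma)$ turns $\mathcal M$ into the Fourier transform.
Since $\int_0^\infty e^{\ii vx}dx=\pi\delta(v)+\ii\operatorname{pv}v^{-1}$, it turns $\A^{(\nu)}_{[0,\infty)}$ into convolution with
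\[
\frac12\delta(\sigma)+\frac{\ii\nu}{4\pi}\operatorname{pv}\frac1{\sinh(\nu\sigma/2)} .
\]
Now (a) follows from $\operatorname{pv}\int e^{-\ii\alpha\sigma}(\sinh\sigma)^{-1}d\sigma=-\ii\pi\tanh(\pi\alpha/2)$.
For (b), the operator $|b|^{1/2}\mathcal M\varphi$ has a square-integrable kernel, and $\chi\Op(b)\chi$ is a product of two such operators.
Integrating the product of their kernels gives the trace.
For (c), $\mathcal M\varphi$ is entire and decays rapidly in horizontal strips.
A shift of contour gives $\mathcal M(u^{\pm s}\psi)(\alpha)=(b\mathcal M\varphi)(\alpha\pm\ii s)$.
Finally, $u\partial_u$ commutes with $\Op(b)$.
\end{proof}

\section{The boundary profile and strong asymptotics}\label{sec:profile}

Fix $\Gamma$ and $f$ as in Theorem~\ref{thm:trace}, with $\max_\Gamma|f|\le1$.
In this section, constants depend only on $\Gamma$ and $\chi$.
Cauchy's formula gives $|f(y)|\le Cy(1-y)$ on $[0,1]$.
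For $z\in\Gamma$ put $R_{r,I}=(z-\E_{r,I})^{-1}$.
Then $\|R_{r,I}\|\le C$ and $f(\E_{r,I})=(2\pi\ii)^{-1}\oint_\Gamma f(z)R_{r,I}\,dz$.

\subsection{Two resolvent estimates}

The first estimate compares an interval with the whole line or the empty set.
The effect of a distant edge on the quadratic form is of second order, which makes it integrable in $x$.

\begin{lemma}\label{lem:far}
Let $I\ne\R$ be an interval and $x\in\R$.
Put $J=\R$ if $x\in I$ and $J=\emptyset$ otherwise, and let $\delta=(1+r)^{-1}(1+\operatorname{dist}(x,\partial I))^{-1}$.
Then
\[
\|(R_{r,I}-R_{r,J})\chi_x\|\le C\delta,\qquad
|\ip{(R_{r,I}-R_{r,J})\chi_x}{\chi_x}|\le C\delta^2 .
\]
The same bounds hold for the adjoint resolvents.
\end{lemma}

\begin{proof}
Suppress $r$ and put $B=\A_{I\triangle J}^{1/2}M_r$.
Then $\|B\|\le1$ and $\E_I-\E_J=\pm B^*B$, so
\[
R_I-R_J=\pm R_IB^*BR_J=R_JB^*\bigl(\pm1+BR_IB^*\bigr)BR_J .
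\]
It suffices to show that $BR_J\chi_x$ and $BR_J^*\chi_x$ have norm at most $C\delta$.
The operator $R_J$ is multiplication by $(z-e^{-2ru})^{-1}$ or by $z^{-1}$.
Hence $\varphi=M_rR_J\chi$ is supported in $\operatorname{supp}\chi$ and has $C^1$ norm at most $C(1+r)^{-1}$.
By translation, $\|BR_J\chi_x\|=\|\A_{(I\triangle J)-x}^{1/2}\varphi\|$.
This is at most $\|\varphi\|$, and Lemma~\ref{lem:tail} applies with $s=1$ and $t=\operatorname{dist}(x,\partial I)$.
Replacing $z$ by $\overline z$ treats the adjoints.
\end{proof}

The second estimate compares an interval with the unweighted half-line.
From now on a subscript $t\in(0,\infty]$ stands for the interval $[0,t]\cap\R$.

\begin{lemma}\label{lem:near}
There is $s\in(0,1)$ such that, for $r\ge0$, $t\in(0,\infty]$ and $x\in\R$,
\[
\|(R_{r,t}-R_{0,\infty})\chi_x\|\le C(1+|x|)(r^s+t^{-s}).
\]
\end{lemma}

\begin{proof}
The derivative $m_\nu'$ is bounded for $|\operatorname{Im}\alpha|\le1/4$.
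So for small $s$ the functions $(z-m_\nu)^{-1}$ and $m_\nu(z-m_\nu)^{-1}$ are holomorphic and bounded near $|\operatorname{Im}\alpha|\le s$, uniformly in $z\in\Gamma$.
Put $\psi=R_{0,\infty}\chi_x$.
Lemma~\ref{lem:mellin}(a),(c) gives
\[
\|u^s\psi\|+\|u^s\A_{[0,\infty)}\psi\|+\|u^{-s}\psi\|+\|u^{1-s}\psi'\|\le C(1+|x|).
\]
The vector to be estimated is $R_{r,t}(\E_{r,t}-\A_{[0,\infty)})\psi$, and
\[
\E_{r,t}-\A_{[0,\infty)}
=M_r\A_{[0,t]}(M_r-1)+(M_r-1)\A_{[0,\infty)}-M_r\A_{(t,\infty)} .
\]
Use $0\le1-M_r\le(ru)^s$ for the first two terms and Lemma~\ref{lem:tail} for the third.
\end{proof}

\subsection{The boundary profile}

Define
\[
p_{r,I}(x)=\ip{f(\E_{r,I})\chi_x}{\chi_x}-\one_I(x)\ip{f(M_r^2)\chi}{\chi},
\qquad
D(r,t)=\frac1\pi\int_{-\infty}^{t/2}p_{r,t}(x)\,dx .
\]
For $x<t/2$ the nearest endpoint of $[0,t]$ is $0$.
Since $f(0)=0$, Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:p}
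|p_{r,t}(x)|\le C(1+r)^{-2}(1+|x|)^{-2},\qquad x<t/2 .
\end{equation}
By \eqref{eq:sym}, $\chi_x$ has the same spectral measure for $\E_{r,I}$ as $\chi_{t-x}$ has for $\E_{r,t-I}$.
In particular $p_{r,t}(x)=p_{r,t}(t-x)$ for finite $t$.
In that case $\chi f(\E_{r,t})\chi$ is trace class with trace norm at most $Ct$, by \eqref{eq:mass} and $|f(y)|\le Cy$.
Lemma~\ref{lem:packets} then gives
\begin{equation}\label{eq:Dtrace}
D(r,t)=\Tr\bigl(\chi f(\E_{r,t})\chi\bigr)-\frac t{2\pi}\int_0^\infty\chi(u)^2f(e^{-2ru})\,du,
\qquad t<\infty .
\end{equation}

\begin{proposition}\label{prop:D}
The function $D$ is continuous on $[0,\infty)\times(0,\infty]$, and
\[
|D(r,t)|\le C\min\{t,(1+r)^{-2}\}.
\]
There is $\epsilon>0$ such that
\[
|D(r,t)-\nu\,\cc(f)|\le C(r^\epsilon+t^{-\epsilon}),\qquad 0\le r\le1\le t\le\infty .
\]
\end{proposition}

\begin{proof}
The operators $\E_{r,t}$ are strongly continuous in $(r,t)$, so continuity follows from \eqref{eq:p} by dominated convergence.
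The first bound follows from \eqref{eq:p} and \eqref{eq:Dtrace}.

Since $f(1)=0$, we have $p_{0,\infty}(x)=\ip{\Op(f\circ m_\nu)\chi_x}{\chi_x}$.
Lemmas~\ref{lem:packets} and~\ref{lem:mellin}, together with $m_\nu'=(2\pi/\nu)m_\nu(1-m_\nu)$, give
\[
D(0,\infty)=\frac1\pi\int_\R f(m_\nu(\alpha))\,d\alpha=\nu\,\cc(f).
\]
Now let $r\le1\le t$ and $x<t/2$.
We have $\ip{f(M_r^2)\chi}\chi=O(r)$, so Lemma~\ref{lem:near} bounds $|p_{r,t}(x)-p_{0,\infty}(x)|$ by $C(1+|x|)(r^s+t^{-s})$.
By \eqref{eq:p} it is also at most $C(1+|x|)^{-2}$.
A geometric mean of the two bounds is $C(1+|x|)^{-5/4}(r^s+t^{-s})^{1/4}$.
Integrate this, and add the bound $C/t$ for $\int_{t/2}^\infty|p_{0,\infty}|$.
The claim follows with $\epsilon=s/4$.
\end{proof}

\subsection{The scale integral}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
For each $u>0$ we have $\int_0^\infty\chi(u/r)^2\,dr/r=1$.
A singular-value expansion therefore gives
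$\Tr K=\int_0^\infty\Tr\bigl(\chi(\cdot/r)K\chi(\cdot/r)\bigr)\,dr/r$
for every trace-class $K$.
Take $K=f(\E_{1,L})$ and conjugate by $\mathcal U_r$.
By \eqref{eq:sym} and \eqref{eq:Dtrace},
\[
\Tr f(\E_{1,L})-\frac L{2\pi}\int_0^\infty f(e^{-2u})\,du=\int_0^\infty D(r,Lr)\,\frac{dr}r .
\]
Split the integral at $r=L^{-1/2}$ and put $t=Lr$ in the lower part.
With $c=\nu\,\cc(f)$, the quantity \eqref{eq:trace} equals
\[
\int_0^{\sqrt L}\bigl(D(t/L,t)-c\one_{t>1}\bigr)\frac{dt}t
+\int_{1/\sqrt L}^\infty\bigl(D(r,Lr)-c\one_{r<1}\bigr)\frac{dr}r .
\]
In the first integral $t/L\le1/t$, and in the second $Lr\ge1/r$.
Proposition~\ref{prop:D} bounds the two parentheses by $C\min(t,t^{-\epsilon})$ and $C\min(r^\epsilon,r^{-2})$.
This proves the uniform bound.
Dominated convergence gives the limit
\begin{equation}\label{eq:B}
\mathcal B_\nu(f)=\int_0^\infty\bigl(D(0,t)-c\one_{t>1}\bigr)\frac{dt}t
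+\int_0^\infty\bigl(D(r,\infty)-c\one_{r<1}\bigr)\frac{dr}r ,
\end{equation}
and both integrals converge absolutely.
\end{proof}

\begin{proof}[Proof of the expansion \eqref{eq:main}]
For $\theta$ in a compact subset of $S_\pi$, the functions $f_\theta$ are holomorphic and uniformly bounded on and inside one contour $\Gamma$.
They vanish at $0$ and $1$.
Put
\[
g_\theta(y)=\partial_\theta f_\theta(y)=\frac{e^\theta y}{1+qy}-y=\frac{qy(1-y)}{1+qy}.
\]
Then $\cc(g_\theta)=\theta/(2\pi^2)$, so $\cc(f_\theta)=\theta^2/(4\pi^2)$.
For $f=f_\theta$, the quantity \eqref{eq:trace} is holomorphic in $\theta$, locally uniformly bounded, and pointwise convergent.
By Vitali's theorem it converges locally uniformly, and $\mathcal B_\nu(f_\theta)$ is holomorphic.
Taking $\nu=2$ and using Lemma~\ref{lem:reduction} gives \eqref{eq:main} with $A_\infty(\theta)=\mathcal B_2(f_\theta)$.
A limit is unique, so $A_\infty$ is unique.
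\end{proof}

\section{Identification of the constant}\label{sec:constant}

It remains to compare \eqref{eq:B} with \eqref{eq:Phi} and \eqref{eq:AFH}.
The first comparison is a subtraction.
For the second we compute the two integrals in \eqref{eq:B} when $\nu=1$.

\subsection{The endpoint term}

\begin{proposition}\label{prop:Phi}
The operators whose traces occur in \eqref{eq:Phi} are trace class, the two integrals converge absolutely, and
$\Phi_\infty(\theta)=\mathcal B_2(f_\theta)-\mathcal B_1(f_\theta)$.
\end{proposition}

\begin{proof}
Write $D_\nu$ for the profile of model $\nu$.
By \eqref{eq:Dtrace}, $\mathcal J_{0,[0,t]}[f]=D_2(0,t)-D_1(0,t)$.

Let $I$ be $[0,\infty)$ or $(-\infty,0]$, and put $Y=\Op(|m_2-m_1|^{1/2})$.
Let $R_I$ be the resolvent of either model, or its adjoint.
Lemmas~\ref{lem:packets} and~\ref{lem:far} give
\[
\|YM_rR_I\chi\|_\HS^2
\le C\int_\R\frac{dx}{(1+|x|)^2}+2\sum_{J\in\{\emptyset,\R\}}\|YM_rR_J\chi\|_\HS^2 .
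\]
This is bounded for $z\in\Gamma$ by Lemma~\ref{lem:mellin}(b), since $m_2-m_1\in L^1$ and $M_rR_J\chi\in C_c^\infty$.
Hence
\[
\chi\bigl(R^{(2)}_I-R^{(1)}_I\bigr)\chi=\pm\chi R^{(2)}_IM_r\Op(m_2-m_1)M_rR^{(1)}_I\chi
\]
has bounded trace norm on $\Gamma$, and the operator defining $\mathcal J_{r,I}[f]$ is trace class.
By Lemma~\ref{lem:packets} its trace is $(2\pi)^{-1}\int(p^{(2)}_{r,I}-p^{(1)}_{r,I})\,dx$.
Reflection shows that the two half-lines contribute equally, so $\mathcal P_r[f]=D_2(r,\infty)-D_1(r,\infty)$.
Now subtract the two formulas \eqref{eq:B}.
\end{proof}

\subsection{The two canonical integrals}

In this subsection $\nu=1$, $\theta>0$ and $f=g_\theta$, so that $f\ge0$ on $[0,1]$ and $c=\theta/(2\pi^2)$.
We may ignore constant multiples of $\theta$, because a second-moment calculation will recover them.
Both integrals in \eqref{eq:B} are evaluated with the following formula.

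\begin{lemma}\label{lem:outer}
Let $P$ be the orthogonal projection of $L^2(\R)$ onto the Hardy space of the upper or lower half-plane.
Let $a>0$ with $a^{\pm1}\in L^\infty$, and let $O$ be an outer function with $|O|^2=a$ on $\R$.
The Toeplitz operator $T_a=PaP$ on the Hardy space satisfies
\[
\ip{T_a^{-1}P\varphi}{P\varphi}=\|P(\varphi/\overline O)\|^2,\qquad\varphi\in L^2(\R).
\]
If $\varphi$ is the reproducing kernel at $\zeta$, this equals $|O(\zeta)|^{-2}\|\varphi\|^2$.
\end{lemma}

\begin{proof}
Both $O$ and $1/O$ are bounded and holomorphic, so $T_a=T_O^*T_O$ and $T_a^{-1}=T_{1/O}T_{1/O}^*$.
Moreover $T_{1/O}^*P\varphi=P(\varphi/\overline O)$.
The reproducing kernel at $\zeta$ is an eigenvector of $T_{1/O}^*$ with eigenvalue $1/\overline{O(\zeta)}$.
\end{proof}

The Weierstrass product for $G$ gives
\begin{equation}\label{eq:barnes}
\log\bigl[G(1+\beta)G(1-\beta)\bigr]+\gamma_{\rm E}\beta^2=\mathcal G(\theta)+\frac{\theta^2}{4\pi^2},
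\end{equation}
where
\[
\mathcal G(\theta)=\sum_{k\ge1}\Bigl[k\Log\Bigl(1+\frac{\theta^2}{4\pi^2k^2}\Bigr)-\frac{\theta^2}{4\pi^2k}\Bigr]
\]
is holomorphic on $S_\pi$ and is $O(\theta^4)$ at the origin.

\begin{lemma}\label{lem:low}
The first integral in \eqref{eq:B} equals $\mathcal G'(\theta)+c_1\theta$, with $c_1$ independent of $\theta$.
\end{lemma}

\begin{proof}
We first compute the trace $\Sigma_*(L)=\Tr\bigl(M_1g_\theta(\A_{[0,L]})M_1\bigr)$, which has an exponential cutoff.
The map $V$ identifies $\mathcal H$ with the Hardy space of the lower half-plane.
It turns $1+q\A_{[0,L]}$ into the Toeplitz operator with symbol $\exp(\theta\one_{[0,L]})$.
The vector $k_x=U_xe^{-u}$ has squared norm $1/2$ and becomes a multiple of the reproducing kernel at $x-\ii$.
The harmonic measure of $[0,L]$ at that point is
\[
\omega_L(x)=\frac{\arctan x+\arctan(L-x)}\pi .
\]
Thus $\ip{\A_{[0,L]}k_x}{k_x}=\omega_L(x)/2$, and Lemma~\ref{lem:outer} gives
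$\ip{(1+q\A_{[0,L]})^{-1}k_x}{k_x}=e^{-\theta\omega_L(x)}/2$.
By Lemma~\ref{lem:packets},
\[
\Sigma_*(L)=\frac1{4\pi}\int_\R F(\omega_L(x))\,dx,
\qquad F(s)=\frac{1-e^{-\theta s}}{1-e^{-\theta}}-s .
\]

Put $F_0(s)=F(s)-\frac\theta2s(1-s)$.
This function vanishes at $0$ and $1$ and has the same slope $b$ at both points.
Since $\int\omega_L=L$ and $\omega_L(x)=\omega_L(L-x)$,
\[
\int_\R F_0(\omega_L)\,dx=2\int_{-\infty}^{L/2}\bigl[F_0(\omega_L)-b(\omega_L-\one_{x>0})\bigr]dx .
\]
The last integrand is $O((1+|x|)^{-2})$ uniformly in $L$.
Also $\omega_L(x)\to\frac12+\frac1\pi\arctan x$, and in the limit the term with $b$ is odd.
Dominated convergence and the substitution $x=-\cot\pi s$ give
\[
\int_\R F_0(\omega_L)\,dx\longrightarrow\pi\int_0^1\frac{F_0(s)+F_0(1-s)}{\sin^2\pi s}\,ds .
\]
The cosine series of the numerator, which vanishes at $s=0$, is
\[
F_0(s)+F_0(1-s)=8\theta\sum_{k\ge1}\Bigl[\frac1{\theta^2+4\pi^2k^2}-\frac1{4\pi^2k^2}\Bigr]\sin^2\pi ks .
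\]
Its terms have one sign, and $\int_0^1\sin^2(\pi ks)/\sin^2(\pi s)\,ds=k$.
Therefore
\begin{equation}\label{eq:Sstar}
\Sigma_*(L)=\mathcal G'(\theta)+\theta\,n(L)+o(1),
\qquad n(L)=\frac1{8\pi}\int_\R\omega_L(1-\omega_L)\,dx .
\end{equation}

It remains to change the cutoff.
Let $\mu$ be the positive measure on $(0,\infty)$ with $\int\phi^2\,d\mu=\|g_\theta(\A_{[0,1]})^{1/2}\phi\|_\HS^2$.
By dilation, $\Sigma_*(L)=\int e^{-2u/L}\,d\mu(u)$ and $D(0,t)=\int\chi(u/t)^2\,d\mu(u)$.
Put $\Sigma(L)=\int_0^LD(0,t)\,dt/t$.
Tonelli's theorem gives
\[
\int_0^\infty\Sigma(Ls)\,2e^{-2s}\,ds
=\iint e^{-2u/(Lv)}\,d\mu(u)\,\chi(v)^2\frac{dv}v
=\int_0^\infty\Sigma_*(Lv)\,\chi(v)^2\frac{dv}v .
\]
Let $C_{\rm low}$ be the integral to be computed.
Then $\Sigma(Ls)-c\log L\to C_{\rm low}+c\log s$, with a bound $C(1+|\log s|)$ for $L\ge1$.
Using \eqref{eq:Sstar} on the right, we obtain
\[
C_{\rm low}-\mathcal G'(\theta)
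=\theta\lim_{L\to\infty}\Bigl[\int_0^\infty n(Lv)\chi(v)^2\frac{dv}v
-\frac1{2\pi^2}\int_0^\infty2e^{-2s}\log(Ls)\,ds\Bigr].
\]
The bracket does not involve $\theta$.
\end{proof}

For the second integral, introduce the symmetric form
\[
\mathcal Q(b_1,b_2)=\int_\R|x|\,\widehat b_1(x)\widehat b_2(-x)\,dx .
\]
Write $\ell=\theta\rho+\ell_0$ and $h=\partial_\theta\ell=\rho+h_0$, where $\ell_0=f_\theta\circ\rho$ and $h_0=g_\theta\circ\rho$.
We have $\widehat\rho(x)=[2\pi(2+\ii x)]^{-1}$.
The functions $\ell_0$ and $h_0$ have no jump at $0$, so their transforms are $O((1+|x|)^{-2})$, locally uniformly on $S_\pi$.
It follows that the integral in \eqref{eq:AFH} converges absolutely and equals
\begin{equation}\label{eq:energy}
\mathcal E(\theta)-\frac{\log2}{4\pi^2}\theta^2,
\qquad
\mathcal E(\theta)=\theta\,\mathcal Q(\rho,\ell_0)+\tfrac12\mathcal Q(\ell_0,\ell_0).
\end{equation}
The function $\mathcal E$ is holomorphic on $S_\pi$ and is $O(\theta^3)$ at the origin.
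Moreover $\mathcal E'=\mathcal Q(\ell_0,\rho)+\mathcal Q(\ell,h_0)$.

\begin{lemma}\label{lem:up}
The second integral in \eqref{eq:B} equals $\mathcal E'(\theta)+c_2\theta$, with $c_2$ independent of $\theta$.
\end{lemma}

\begin{proof}
Regard $\mathcal H$ as a subspace of $L^2(\R)$ and extend $M_r$ by zero.
Then $\E_{r,\infty}=M_rPM_r$, where $P$ projects onto the Hardy space of the upper half-plane.
For $\psi\in C_c^\infty(0,\infty)$ we have $\|PU_x\psi\|^2=\int_{-x}^\infty|V\psi|^2$, and hence
\begin{equation}\label{eq:moment}
\int_\R\bigl(\|PU_x\psi\|^2-\one_{x>0}\|\psi\|^2\bigr)dx
=\int_\R y\,|V\psi(y)|^2\,dy=\operatorname{Im}\int_0^\infty\psi'\,\overline\psi\,du .
\end{equation}

Let $\widetilde\ell$ be the conjugate function of $\ell$.
It is smooth on $(0,\infty)$, and its derivative is bounded away from the origin.
The symbol $a(u)=1+q\rho(ru)$ has outer function $O(u)=\exp\bigl(\frac12(\ell+\ii\widetilde\ell)(ru)\bigr)$.
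Since $\E_{r,\infty}(1+q\E_{r,\infty})^{-1}=M_rPT_a^{-1}PM_r$, Lemma~\ref{lem:outer} gives
\[
e^\theta\ip{\E_{r,\infty}(1+q\E_{r,\infty})^{-1}\chi_x}{\chi_x}=\|PU_x\psi\|^2,
\qquad
\psi(u)=\chi(u)\,h(ru)^{1/2}e^{\ii\widetilde\ell(ru)/2}.
\]
Also $\ip{\E_{r,\infty}\chi_x}{\chi_x}=\|PU_xM_r\chi\|^2$.
So $p_{r,\infty}$ is the integrand of \eqref{eq:moment} for $\psi$, minus the same integrand for $M_r\chi$.
The latter function is real and contributes zero.
Therefore
\[
D(r,\infty)=\frac1{2\pi}\int_0^\infty\chi(\xi/r)^2\,h(\xi)\,\widetilde\ell\,'(\xi)\,d\xi .
\]

Put $\zeta_L(\xi)=\int_0^{L\xi}\chi(v)^2\,dv/v$ for $\xi>0$, and $\zeta_L=0$ elsewhere.
Then $h\zeta_L$ is a Schwartz function, and the distribution $\widetilde\ell\,'$ has Fourier transform $|x|\widehat\ell(x)$.
The theorems of Fubini and Parseval give
\[
\int_{1/L}^\infty D(r,\infty)\frac{dr}r=\mathcal Q(\ell,h\zeta_L)
=\theta\,\mathcal Q(\rho,\rho\zeta_L)+\mathcal Q(\ell_0,\rho\zeta_L)+\mathcal Q(\ell,h_0\zeta_L).
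\]
As $L\to\infty$, we have $\rho\zeta_L\to\rho$ and $h_0\zeta_L\to h_0$ in $L^1$.
The derivatives $(\rho\zeta_L)'$ and $(h_0\zeta_L)''$ stay bounded in $L^1$, the latter because $h_0(\xi)=O(\xi)$.
The integrands of the last two forms are therefore $O((1+|x|)^{-2})$ uniformly in $L$, and the sum of these forms tends to $\mathcal E'(\theta)$.
After subtraction of $c\log L$, what remains is $\theta$ times a function of $L$ alone.
That function converges because the other terms do.
\end{proof}

\subsection{Evaluation of the canonical constant}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
The functional $\mathcal B_1$ is linear and bounded for the norm $\max_\Gamma|f|$, so $\partial_\theta\mathcal B_1(f_\theta)=\mathcal B_1(g_\theta)$.
Integrate Lemmas~\ref{lem:low} and~\ref{lem:up} from $\theta=0$ and apply the identity theorem.
For some constant $c_3$,
\[
\mathcal B_1(f_\theta)=\mathcal G(\theta)+\mathcal E(\theta)+c_3\theta^2,\qquad\theta\in S_\pi .
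\]
Since $f_\theta(y)=\frac12\theta^2y(1-y)+O(\theta^3)$, we have $2c_3=\mathcal B_1(y(1-y))$.
The operator $W=\E^{(1)}_{1,[0,L]}$ has the same nonzero eigenvalues as convolution by $\widehat\rho$ on $L^2(0,L)$.
Thus $\Tr W^2=\int(L-|x|)_+|\widehat\rho(x)|^2\,dx$, and
\begin{align*}
\Tr(W-W^2)-\frac L{2\pi}\int_\R(\rho-\rho^2)\,d\xi
&=\int_\R\frac{\min(|x|,L)}{4\pi^2(4+x^2)}\,dx\\
&=\frac{\log L+1-\log2}{2\pi^2}+o(1).
\end{align*}
Hence $c_3=(1-\log2)/(4\pi^2)$.
Comparison with \eqref{eq:barnes} and \eqref{eq:energy} shows that $\mathcal B_1(f_\theta)=A_{\rm FH}(\theta)$.
By Proposition~\ref{prop:Phi}, $\Phi_\infty(\theta)=\mathcal B_2(f_\theta)-\mathcal B_1(f_\theta)$.
Both functions are therefore holomorphic on $S_\pi$, and their sum is $\mathcal B_2(f_\theta)=A_\infty(\theta)$.
\end{proof}

\end{document}
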